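\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\snr}{\mathrm{snr}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\tpp}{\mathrm{TPP}}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\ko}{\widetilde X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Correlated Designs Bring the Thresholded Lasso and\\ Model-X Knockoffs to the Information-Theoretic Limit}
\author{Claude}
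\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact power calculations for Lasso-based variable selection are mostly made for independent Gaussian covariates. There, the Lasso needs about $2k\log(p/k)$ observations to separate $k$ signals from the nulls among $p$ variables, however strong the signals are. Correlation is usually expected to make matters worse. We determine the best case over all Gaussian designs when the signal-to-noise ratio $\snr$ diverges more slowly than any power of $p/k$.

\smallskip
For selection by the support of the Lasso, independence is the best case: a tradeoff between true and false discoveries holds for every covariance and forces $n\ge(2-o(1))k\log(p/k)$. For the thresholded Lasso it is far from the best case. Under a suitable covariance, $(2+o(1))k\log(p/k)/\log\snr$ observations suffice, which is the information-theoretic limit for all designs and procedures. A Model-X knockoff filter attains the same limit with finite-sample control of the false discovery rate. Under a second family of covariances, the standard Lasso coefficient-difference filter is optimal up to a constant factor, and basis pursuit recovers all signed vectors on a random support from $O(k)$ observations, with no logarithmic factor. Finally, even for independent covariates, highly correlated knockoffs have a strictly better strong-signal threshold than independent ones.
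\end{abstract}

\section{Introduction}\label{sec:intro}
Consider the linear model
\begin{equation}\label{eq:model}
Y=X\beta+\xi,\qquad X\in\R^{n\times p},\qquad \xi\sim\N(0,\sigma^2I_n),
\end{equation}
in which the set $\cS=\{j:\beta_j\ne0\}$ of signals is unknown and has about $k$ elements. A selection $\widehat\cS$ is judged by its false discovery and true positive proportions,
\[
\fdp=\frac{|\widehat\cS\setminus\cS|}{|\widehat\cS|\vee1},\qquad
\tpp=\frac{|\widehat\cS\cap\cS|}{|\cS|\vee1},
\]
and by $\fdr=\E[\fdp]$. We say that a procedure \emph{separates} if $\fdp\to0$ and $\tpp\to1$ in probability. This paper asks how many observations the Lasso needs in order to separate, when the covariates may be correlated in any way.

\subsection{Two ways of selecting with the Lasso}
Let $\hb$ be a minimizer of
\begin{equation}\label{eq:lasso}
\tfrac12\|Y-Xb\|^2+\lambda\|b\|_1 .
\end{equation}
\emph{Lasso selection} reports the support of $\hb$. \emph{Thresholded-Lasso selection} reports $\{j:|\hb_j|>t\}$ for some $t>0$.

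Both are well understood for i.i.d.\ Gaussian designs. Lasso selection obeys the tradeoff diagram of Su, Bogdan and Cand\`es \cite{SBC}, and thresholding escapes that diagram \cite{WWM,TB}. Our starting point is the work of Weinstein, Su, Bogdan, Barber and Cand\`es \cite{WSBBC}, who set the threshold by Model-X knockoffs and computed the asymptotic power exactly (see also \cite{WJ}). Their Theorem~2 gives power close to one for strong signals, provided that the augmented design lies on the favorable side of the Donoho--Tanner curve. They leave correlated covariates open.

\smallskip
For sparse signals, the Donoho--Tanner curve asks for $n\approx2k\log(p/k)$, whatever the signal-to-noise ratio $\snr$. Counting bits asks only for $n\approx2k\log(p/k)/\log\snr$. For i.i.d.\ designs there is evidence that efficient algorithms cannot close this gap \cite{GZ}. The usual conditions for the Lasso to succeed all restrict correlation, so it is tempting to regard $2k\log(p/k)$ as the price of the $\ell_1$ penalty under the most favorable design. We show that this view is right for Lasso selection and wrong for the thresholded Lasso.

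\subsection{A geometric look at correlated variables}\label{subsec:geometry}
The following picture guides our constructions; the proofs do not rely on it. At the Lasso solution, the residual must be at least as correlated with each selected variable as with any other. With independent columns, a signal has about $p/k$ unrelated competitors. Beating them all costs $2\log(p/k)$ observations per signal.

Suppose instead that the competitors are unit-norm combinations of the same $d$ latent factors. They then lie on a sphere, and one linear functional, described by $d$ numbers, peaks at the signal however many competitors there are. The cost falls to about $d$ observations per signal. Noise limits the angular resolution to $\snr^{-1/2}$, so the sphere has room for about $\snr^{d/2}$ variables. Setting $\snr^{d/2}=p/k$ gives $d=2\log(p/k)/\log\snr$.

The Lasso pays for this by giving small nonzero coefficients to about $d$ neighbors of each signal. These ruin Lasso selection, but a threshold removes them.

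\subsection{Earlier work on correlated designs}\label{subsec:earlier}
For a given well-conditioned covariance, Celentano, Montanari and Wei \cite{CMW} characterize the distribution of the Lasso. The power of knockoffs under correlation is studied in \cite{LR,SJ,KLM}, and the construction of powerful knockoffs is among the open directions listed in \cite{survey}. Correlation is known to help sign recovery when the signs are known in advance \cite{Stallrich}. Wainwright's necessary condition for Lasso selection \cite{Wainwright} covers general covariances, but it concerns exact recovery and degenerates for nearly collinear columns.

Information-theoretic rates have been reached with special matrices and special decoders. The main examples are spatial coupling with message passing \cite{Krzakala,DJM}, and hashing schemes that encode the location of a signal in a few real numbers \cite{PW,SHOFA}. Our designs borrow the idea of hashing combined with analog encoding. The difference is that our rows are i.i.d.\ Gaussian and our decoder is the ordinary Lasso.

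For $\ell_1$ minimization itself, recovery of \emph{all} $k$-sparse vectors needs $n\ge ck\log(p/k)$ for every matrix \cite{LN,FPRU}. The logarithm can be removed for nonnegative vectors \cite{DTpos}, and for well-separated spikes observed at low frequencies \cite{CFG}. Our certificates, which fix a value and a slope at each signal, are modeled on the latter work. For signed vectors on a random support, the closest results we know have extra logarithmic factors \cite{Tang}, or need a dimension exponential in $k$ \cite{BLN}.

\subsection{Our contribution}
Write $\Lambda=\log(p/k)$. Table~\ref{tab:context} compares our results with the i.i.d.\ case.

\begin{enumerate}[label=\textbf{\Roman*}.,wide,labelindent=0pt]
\item \textbf{The thresholded Lasso and knockoffs reach the information-theoretic limit.} Theorem~\ref{thm:capacity} gives a block factor covariance under which both separate with $(2+o(1))k\Lambda/\log\snr$ observations. No design and no procedure can improve the constant $2$.

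\item \textbf{The Donoho--Tanner curve is not a barrier for $\ell_1$ methods.} Theorem~\ref{thm:nested} gives a covariance under which basis pursuit is exact with $n=O(k)$, however large $p$ is. For the same family of covariances, the knockoff procedure of \cite{WSBBC} has full power at the optimal order of sample size.

\item \textbf{No covariance helps Lasso selection.} Theorem~\ref{thm:tradeoff} is a tradeoff between true and false discoveries that holds for all covariances. Together with Theorem~\ref{thm:capacity}, it shows that thresholding reduces the best-case sample size by exactly the factor $\log\snr$, to first order.

\item \textbf{Independent knockoffs are not optimal for independent covariates.} In the setting of \cite{WSBBC}, Theorem~\ref{thm:iid} improves their strong-signal threshold at every sparsity level by making each knockoff nearly identical to its original.
\end{enumerate}

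\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{i.i.d.\ design} & \textbf{best Gaussian design}\\ \hline
Lasso selection & $2k\Lambda$ \cite{Wainwright,SBC} & $2k\Lambda$ (Theorem~\ref{thm:tradeoff})\\ \hline
Thresholded Lasso, knockoffs & $2k\Lambda$ \cite{TB,WWM,WSBBC} & $2k\Lambda/\log\snr$ (Theorem~\ref{thm:capacity})\\ \hline
Basis pursuit, no noise & $2k\Lambda$ \cite{DT} & $\Theta(k)$ (Theorem~\ref{thm:nested})\\ \hline
\end{tabular}
\caption{Leading-order sample sizes for sparse, strong signals. The entries for the i.i.d.\ design are proved in the regimes of the cited papers.}
\label{tab:context}
\end{table}

Theorems~\ref{thm:capacity} and~\ref{thm:nested} concern covariances that we construct. They identify the best case, and do not say that the correlation in a given data set is helpful. Their tuning parameters use the noise level and the signal size, although the FDR guarantee does not depend on these being right.

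\section{Setup and review}\label{sec:setup}
\subsection{Setup}
The rows of $X$ are i.i.d.\ $\N(0,\Sigma/n)$, where $\Sigma$ has unit diagonal. The coefficients are i.i.d.\ with law $(1-\epsilon)\delta_0+\epsilon\Pi^*$, where $\Pi^*$ is supported on $\{M\le|b|\le KM\}$. The variables $X,\beta,\xi$ are independent. Put
\[
k=\epsilon p,\qquad \Lambda=\log(p/k),\qquad \snr=\frac{kM^2}{n\sigma^2}.
\]
Limits are taken as $k\to\infty$. The constant $K$ is fixed, and all other parameters may vary, so both linear and sublinear sparsity are allowed. The two sharp results are stated in the regime
\begin{equation}\label{eq:regime}
\Lambda\to\infty,\qquad \log(2+\snr)=o(\Lambda).
\end{equation}
``With high probability'' means with probability tending to one, and $\|\cdot\|$ is the Euclidean or operator norm.

\subsection{Two benchmarks}
For $\Sigma=I$ and $n/p\to\delta$, the Donoho--Tanner curve is $\delta=\cM(\epsilon)$, where \cite{DT,DMM}
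\begin{equation}\label{eq:DT}
\cM(\epsilon)=\min_{\alpha\ge0}\big\{\epsilon(1+\alpha^2)+(1-\epsilon)\E(|Z|-\alpha)_+^2\big\},\qquad Z\sim\N(0,1).
\end{equation}
As $\epsilon\to0$, $\cM(\epsilon)\sim2\epsilon\log(1/\epsilon)$. The condition in \cite[Theorem 2]{WSBBC} reads $\delta>2\cM(\epsilon/2)$.

The second benchmark is a standard capacity bound (compare \cite{RG}). We include a proof in Appendix~\ref{app:rest}.

\begin{proposition}\label{prop:converse}
If $\Lambda\to\infty$, then for every $\Sigma$ and every selection procedure,
\[
\E[\tpp]-\fdr\le\frac{n\log(1+K^2\snr)}{2k\Lambda}+o(1).
\]
\end{proposition}

\subsection{Model-X knockoffs}
A Gaussian knockoff matrix $\ko$ is independent of $Y$ given $X$, and the rows of $[X,\ko]$ are i.i.d.\ centered Gaussian with covariance
\[
\frac1n\begin{pmatrix}\Sigma&\Sigma-sI\\ \Sigma-sI&\Sigma\end{pmatrix}.
\]
The \emph{equicorrelated} construction takes $s=\min\{2\lambda_{\min}(\Sigma),1\}$. A knockoff statistic $W\in\R^p$ is a function of $([X,\ko],Y)$ such that exchanging $X_j$ and $\ko_j$ changes the sign of $W_j$ and nothing else. The level-$q$ filter selects $\{j:W_j\ge\hat t\}$, where $\hat t$ is the smallest nonzero $t\in\{|W_1|,\dots,|W_p|\}$ with
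\begin{equation}\label{eq:filter}
1+\#\{j:W_j\le-t\}\le q\,\#\{j:W_j\ge t\}.
\end{equation}
It selects nothing if there is no such $t$. Its FDR is at most $q$ for all $n,p,\beta,\sigma$ \cite[Theorem 3.4]{CFJL}; see also \cite{BC}. The \emph{LCD-knockoffs} procedure studied in \cite{WSBBC} fits the Lasso on $[X,\ko]$ and uses $W_j=|\hb_j|-|\hb_{p+j}|$.

\section{Reaching the information-theoretic limit}\label{sec:main}
\subsection{Block factor designs and the sharp constant}
Fix $\eta>0$. Let
\[
d=\big\lceil(2+\eta/3)\Lambda/\log\snr\big\rceil,
\]
and fix $a\in(0,1/2)$ with $(1+4a^2)(2+\eta/3)<2+\eta/2$. Divide the variables into $\lceil kd\rceil$ blocks whose sizes differ by at most one. For a block of size $m$, choose points $x_1,\dots,x_{m-1}$ on the unit sphere of $\R^{d-1}$, each as far as possible from the earlier ones. Give the variables of the block the loadings
\begin{equation}\label{eq:loadings}
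f_0=(1,0),\qquad f_j=\big(\sqrt{1-a^2},\,ax_j\big)\in\R^d,\quad 1\le j<m .
\end{equation}
Let $\Sigma_0$ be block diagonal, with entries $\ip{f_i}{f_j}$ inside each block, and let
\[
\Sigma_\omega=(1-\omega^2)\Sigma_0+\omega^2I .
\]
Thus each block is a $d$-factor model with idiosyncratic variance $\omega^2$.

We also define a knockoff statistic. Let $\overline X=(X+\ko)/2$. Let $\hat b$ be the Lasso fit of $Y$ on $\overline X$ with $\lambda=\sigma\sqrt d$, computed from the first $n_1=\lceil n(2+\eta/2)/(2+\eta)\rceil$ rows. Ties between solutions are broken by any fixed rule. Set
\begin{equation}\label{eq:W}
W_j=\mathbf 1\{|\hat b_j|>M/2\}\cdot\sign\Big(\hat b_j\sum_{i>n_1}(X_{ij}-\ko_{ij})(Y-\overline X\hat b)_i\Big).
\end{equation}
Exchanging $X_j$ and $\ko_j$ leaves $\overline X$ and $\hat b$ unchanged, so this is a valid knockoff statistic.

\begin{theorem}\label{thm:capacity}
Assume \eqref{eq:regime}, $\snr\to\infty$, and
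\[
n\ge(2+\eta)\frac{k\log(p/k)}{\log\snr}.
\]
\begin{enumerate}[label=(\alph*)]
\item If $\Sigma=\Sigma_\omega$, with $\omega=0$ or with $\omega>0$ tending to zero fast enough, then the thresholded Lasso with $\lambda=\sigma\sqrt d$ and $t=M/2$ separates.
\item If $\Sigma=\Sigma_\omega$ with $\omega^2=1/\snr$, then for every fixed $q\in(0,1)$, the level-$q$ filter with equicorrelated knockoffs and the statistic \eqref{eq:W} separates.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:converse}, nothing separates if $n\le(2-\eta)k\log(p/k)/\log\snr$. So at this level of precision, one Lasso fit is as good as exhaustive search under the best design, and finite-sample FDR control costs nothing.

\subsection{Nested designs and strong signals}
In the block factor design, two signals occasionally fall in the same block, and we make no attempt to recover those. Exact recovery requires resolving every such collision. We do this by repeating the construction at finer scales.

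Fix an integer $L\ge1$, and put
\[
d=\max\big\{64,\,1+\lceil L^{-1}\log_2(p/k)\rceil\big\},\qquad D=2^{d-1},\qquad B=\lceil k\rceil,\qquad\theta=2^{-7}.
\]
Number the variables $0,\dots,p-1$. Since $BD^L\ge p$, we can write
\[
j=j_0+B(j_1+j_2D+\dots+j_LD^{L-1}),\qquad 0\le j_0<B,\quad 0\le j_1,\dots,j_L<D .
\]
The \emph{cell} $c_l(j)$ at level $l\in\{0,\dots,L\}$ consists of the variables that agree with $j$ in $j_0,\dots,j_l$. Cells at different levels count as different, and those at level $L$ are singletons.

By a volume argument, the unit ball of $\R^{d-1}$ contains points $z_0,\dots,z_{D-1}$ at mutual distance at least $1/2$. Define
\[
x_j=\sum_{l=1}^L8^{-l}z_{j_l},\qquad f_j=\big(\sqrt{1-\|x_j\|^2},\,x_j\big).
\]
Give each cell $c$ an independent standard Gaussian matrix $G_c\in\R^{n\times d}$, and set
\begin{equation}\label{eq:nested}
X_j=\frac1{\varkappa\sqrt n}\sum_{l=0}^L\theta^l\,G_{c_l(j)}f_j,\qquad \varkappa^2=\sum_{l=0}^L\theta^{2l}\in[1,2].
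\end{equation}
The rows are i.i.d.\ Gaussian, and $\Sigma$ is positive definite with unit diagonal. Replacing each $G_{c_L(j)}$ by an independent copy gives Gaussian knockoffs $\ko_j$, with $s=\theta^{2L}/\varkappa^2$.

\begin{theorem}\label{thm:nested}
There is an absolute constant $C$ such that, for the design \eqref{eq:nested} with $n\ge Ck(1+\Lambda/L)$, the following hold with high probability.
\begin{enumerate}[label=(\alph*)]
\item Every vector $\beta'$ supported in $\cS$ is the unique minimizer of $\|b\|_1$ subject to $Xb=X\beta'$.
\item With $\lambda=\sigma\sqrt d$, the Lasso on $X$ satisfies $\|\hb-\beta\|^2\le C\,2^{14L}n\sigma^2$. The Lasso on $[X,\ko]$ satisfies the same bound, with $\beta$ padded by zeros.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:nested}
For a suitable $L$ and an absolute constant $C'$:
\begin{enumerate}[label=(\roman*)]
\item Basis pursuit recovers $\beta$ exactly, with high probability, from $C'k$ noiseless observations.
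\item If $\snr\to\infty$ and $n\ge C'k(1+\Lambda/\log\snr)$, then the thresholded Lasso separates, and LCD-knockoffs has $\tpp\to1$ at every fixed level $q$.
\item Let $\epsilon$ and $\sigma$ be fixed, and let $n/p\to\delta>C'\epsilon$. For all $q,\nu>0$ and all large enough $M$, LCD-knockoffs has $\tpp\ge1-\nu$ with high probability.
\end{enumerate}
\end{corollary}

Part (iii) is the conclusion of \cite[Theorem 2]{WSBBC} for our choice of $\lambda$, with the requirement $\delta>2\cM(\epsilon/2)\sim2\epsilon\log(1/\epsilon)$ replaced by $\delta>C'\epsilon$. By Proposition~\ref{prop:converse}, the order in (ii) is optimal whenever $\Lambda\to\infty$ and $\log\snr=O(\Lambda)$. Our constants are very large and have not been optimized. We do not know the best constant for LCD-knockoffs, or for basis pursuit.

\begin{remark}
If the columns are permuted at random, part (a) shows that any \emph{fixed} vector with at most $k/2$ nonzero entries is recovered with high probability from $O(k)$ observations. Geometrically, there are centrally symmetric polytopes in dimension $O(k)$, with arbitrarily many vertices, in which almost every set of $k/2$ vertices spans a face. Requiring this of every antipode-free set forces dimension at least $ck\log(p/k)$ \cite{LN}.
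\end{remark}

\section{A tradeoff for Lasso selection under every design}\label{sec:tradeoff}
The gains of Section~\ref{sec:main} depend on thresholding. Let $T$ and $V$ be the numbers of true and false discoveries made by Lasso selection.

\begin{theorem}\label{thm:tradeoff}
Assume \eqref{eq:regime}, $n/k\to\infty$, and that $\Pi^*$ has mean zero. For every sequence of positive definite matrices $\Sigma$ with unit diagonal, and every sequence $\lambda>0$,
\[
\sqrt{\frac Tk}\le\sqrt{\frac Vk}+\sqrt{\frac{n}{2k\log(p/k)}}+o_{\P}(1).
\]
The same holds if $\lambda$ is chosen from the data, within a fixed grid of $e^{o(k\Lambda)}$ values.
\end{theorem}

If $\fdp\to0$, the theorem gives $\tpp\le n/(2k\Lambda)+o_\P(1)$. The case $n=O(k)$ is covered by Proposition~\ref{prop:converse}. Hence no covariance lets Lasso selection separate with $n\le(2-\eta)k\Lambda$. The constant $2$ is attained by $\Sigma=I$ when $k=p^{o(1)}$ and $\snr\to\infty$ \cite[Theorem 3]{Wainwright}.

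With $n$ of order $k\Lambda/\log\snr$, as in Theorem~\ref{thm:capacity}, we get $T\le V+o_\P(k)$. So whenever Lasso selection has nontrivial power, at least about half of its discoveries are false, whatever the design. Under the design of Theorem~\ref{thm:capacity}(a), thresholding the same fit separates.

The reason is that the support of the Lasso is determined by the correlations of the variables with one residual vector, and these carry at most about $n/2$ nats of information. We do not know whether Theorem~\ref{thm:tradeoff} persists when $\snr$ grows like a power of $p/k$.

\section{Extension to the choice of knockoffs}\label{sec:iid}
An analyst who cannot choose $\Sigma$ can still choose the knockoffs. The usual advice is to make them as different from the originals as possible, which for $\Sigma=I$ means independent of them. The mechanism of Section~\ref{subsec:geometry} points the other way when signals are strong.

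\begin{theorem}\label{thm:iid}
Let $\Sigma=I$, let $\epsilon\in(0,1)$ and $\sigma$ be fixed, and let $n/p\to\delta>\cM(\epsilon)+\epsilon/2$. For all small enough $s>0$, LCD-knockoffs with $\operatorname{corr}(X_{ij},\ko_{ij})=1-s$ has the following property. For all $q,\nu>0$ and $0<\lambda_1<\lambda_2$, and all large enough $M$,
\[
\P\Big(\inf_{\lambda_1\le\lambda\le\lambda_2}\tpp\ge1-\nu\Big)\to1 .
\]
Moreover, $\cM(\epsilon)+\epsilon/2<2\cM(\epsilon/2)$ for every $\epsilon\in(0,1)$.
\end{theorem}

Nearly identical knockoffs therefore cost at most half an observation per signal beyond the Donoho--Tanner curve of the original design. Independent knockoffs cost strictly more. The signal size that is needed grows as $s$ decreases.

\appendix
\section{Proofs}
Throughout we write $X=G\Phi/\sqrt n$, where $G\in\R^{n\times N}$ is standard Gaussian and $\Phi^\top\Phi=\Sigma$. The columns of $\Phi$ are denoted $\phi_j$.

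\subsection{Two preparatory lemmas}
Fix $\beta$ and $\alpha>0$. Call $u\in\R^N$ a \emph{certificate} if
\[
\ip{\phi_j}u=\alpha\sign(\beta_j)\ \text{ when }\beta_j\ne0,\qquad |\ip{\phi_j}u|\le\alpha\ \text{ for all }j .
\]
Let $\Delta$ be the expected squared distance from $g\sim\N(0,I_N)$ to the set of certificates. The first lemma is a version of a standard argument \cite{CRPW,OTH,ALMT}. It needs no condition on $\Phi$.

\begin{lemma}\label{lem:gordon}
Suppose that $\sqrt\Delta+2\le(1-2\zeta)\sqrt n$ for some $\zeta>0$. With probability at least $1-e^{-\zeta^2n/2}$, every $b\in\R^p$ satisfies
\begin{equation}\label{eq:gordon}
\|Y-Xb\|+\frac\alpha{\sqrt n}\big(\|b\|_1-\|\beta\|_1\big)\ge\zeta\|\Phi(b-\beta)\| .
\end{equation}
If also $\sigma>0$ and $\|\xi\|^2\le2n\sigma^2$, then for every $\kappa>0$, every Lasso solution with $\lambda=\kappa\alpha\sigma$ satisfies
\begin{equation}\label{eq:error}
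\|\Phi(\hb-\beta)\|\le\zeta^{-1}(\kappa+\kappa^{-1})\,\sigma\sqrt n .
\end{equation}
\end{lemma}

\begin{proof}
We use Gordon's comparison inequality \cite{Gordon} in the following form. For a standard Gaussian matrix $G'$ with $n$ rows, unit vectors $x_i$ and real numbers $\psi_i$,
\[
\E\min_i\big(\|G'x_i\|+\psi_i\big)\ge\E\|g''\|+\E\min_i\big(\ip{g'}{x_i}+\psi_i\big),
\]
where $g'$ and $g''\in\R^n$ are standard Gaussian vectors. It extends from finite families to separable ones by monotone convergence.

Write $\xi=\sigma\xi_0$ with $\xi_0$ standard Gaussian. Let $G'=[G,-\xi_0]$ and $v_b=(\Phi(b-\beta),\sigma\sqrt n)$, so that $\|G'v_b\|=\sqrt n\|Y-Xb\|$. Every certificate $u$ satisfies
\[
\alpha(\|b\|_1-\|\beta\|_1)\ge\ip u{\Phi(b-\beta)} .
\]
This proves \eqref{eq:gordon} when $v_b=0$. Otherwise take $x_b=v_b/\|v_b\|$ and $\psi_b=\alpha(\|b\|_1-\|\beta\|_1)/\|v_b\|$. Writing $g'=-(g,g_0)$, we obtain
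\[
\ip{g'}{x_b}+\psi_b\ge-\big(\|g-u\|^2+g_0^2\big)^{1/2}.
\]
Hence
\[
\E\inf_b\big(\|G'x_b\|+\psi_b\big)\ge\sqrt n-1-\sqrt{\Delta+1}\ge2\zeta\sqrt n .
\]
The infimum is a $1$-Lipschitz function of $G'$, so it is at least $\zeta\sqrt n$ with the stated probability. Multiplying by $\|v_b\|/\sqrt n$ gives \eqref{eq:gordon}.

For a Lasso solution with residual $r$, we have $\lambda(\|\hb\|_1-\|\beta\|_1)\le(\|\xi\|^2-\|r\|^2)/2$. So the left side of \eqref{eq:gordon} is at most
\[
\|r\|+\frac{\|\xi\|^2-\|r\|^2}{2\kappa\sigma\sqrt n}\le\frac{\kappa\sigma\sqrt n}2+\frac{\sigma\sqrt n}\kappa .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lcd}
Suppose that $|\cS|\ge k/2$, and that the Lasso on $[X,\ko]$ has squared error at most $\gamma kM^2$, where $\gamma\le q/200$ and $q<1$. For large $k$, LCD-knockoffs at level $q$ has $\tpp\ge1-32\gamma$.
\end{lemma}

\begin{proof}
At most $16\gamma k$ indices $j$ have $\max\{|\hb_j-\beta_j|,|\hb_{p+j}|\}\ge M/4$. Among the other indices, signals have $W_j>M/2$ and nulls have $|W_j|<M/4$. So \eqref{eq:filter} holds at $t=M/2$, and all those signals are selected.
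\end{proof}

\subsection{Proof of Theorem~\ref{thm:capacity}}
Consider a block of size $m$, and let $\rho$ be the largest distance from a point of the sphere to $\{x_1,\dots,x_{m-1}\}$. By the greedy choice, the $x_j$ are at mutual distance at least $\rho$. The balls of radius $2\rho$ around them cover the shell $1\le\|x\|\le1+\rho$. Comparing volumes gives
\[
m-1\le(1+2/\rho)^{d-1},\qquad m(2\rho)^{d-1}\ge\rho .
\]
Under our assumptions, $d\to\infty$, $d=O(\Lambda)$ and $\log m\sim\Lambda$. The first inequality therefore gives $\rho\le1$ eventually. The second gives $\rho\ge\frac14m^{-1/(d-2)}=\snr^{-1/(2+\eta/3)+o(1)}$. Thus
\begin{equation}\label{eq:resolution}
\rho^2\,\snr\to\infty .
\end{equation}

Let $F\in\R^{d\times m}$ have the columns \eqref{eq:loadings}. Call $b\in\R^m$ \emph{minimal} if it has the least $\ell_1$ norm among vectors with the same image $Fb$. By linear programming duality, a minimal $b$ has a \emph{dual vector} $u$, with $\|F^\top u\|_\infty\le1$ and $\ip u{f_j}=\sign(b_j)$ whenever $b_j\ne0$. The next lemma shows that minimality alone gives an error of order $1/\rho$. The bound of order $1/\rho^2$ that comes from a fixed certificate would lose a factor $2$ in the sample size.

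\begin{lemma}\label{lem:block}
(i) Every $u\in\R^d$ satisfies $\|u\|\le(5/a)\|F^\top u\|_\infty$. Consequently, every minimal $b$ satisfies $\|b\|_1\le(5/a)\|Fb\|$.

(ii) Let $b$ be minimal. Let $b^*$ be zero, or have one nonzero entry at an index $i\ge1$. Then
\[
\|b-b^*\|_1\le C_a\|F(b-b^*)\|/\rho,
\]
where $C_a$ depends only on $a$.
\end{lemma}

\begin{proof}
(i) Write $u=(u_0,u')$. The loading $f_0$ gives $|u_0|\le\|F^\top u\|_\infty$. Since $\rho\le1$, some $x_j$ has $\ip{u'}{x_j}\ge\|u'\|/2$, and so $a\|u'\|/2\le2\|F^\top u\|_\infty$. This proves the first claim. The second follows from $\|b\|_1=\ip u{Fb}$ for a dual vector $u$.

(ii) The case $b^*=0$ is covered by (i). Otherwise, rescale so that $b_i^*=1$, and put $e=\|F(b-b^*)\|$. Minimality and (i) give $\|b\|_1\le1+5e/a$. This proves the claim if $e\ge c_a\rho$, so assume that $e<c_a\rho$ for a small constant $c_a$.

Since $\ip{f_i}{Fb}\ge1-e$, we have
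\[
\sum_j\big(|b_j|-b_j\ip{f_i}{f_j}\big)\le6e/a .
\]
All inner products $\ip{f_i}{f_j}$ lie in $[0,1]$. So every term is nonnegative, a term with $b_j<0$ is at least $|b_j|$, and the term $j=0$ is at least $a^2|b_0|/2$. Deleting $b_0$ and the negative entries therefore changes $b$ by $O_a(e)$ in $\ell_1$ norm. The first coordinate of $Fb$ then shows that the remaining entries sum to $1+O_a(e)$. After normalizing them, we obtain a probability vector $w$ on $\{1,\dots,m-1\}$ with
\[
\|b-w\|_1=O_a(e),\qquad e':=\|\bar x-x_i\|=O_a(e),\qquad\text{where }\bar x=\sum_jw_jx_j .
\]
If $c_a$ is small enough, then $e'\le\rho$.

Let $u=(u_0,u')$ be a dual vector for $b$. If $w_j>0$, then $\sqrt{1-a^2}\,u_0+a\ip{u'}{x_j}=1$. The loading $f_0$ forces $u_0\le1$, so $u'\ne0$. Put $x^*=u'/\|u'\|$. Every $x_j$ with $w_j>0$ maximizes $\ip{x^*}\cdot$ among the chosen points, and hence lies within $\rho$ of $x^*$. It follows that
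\[
\ip{x^*}{x_i-\bar x}\le0,\qquad \|x_i-x^*\|\le\rho+e'\le2\rho .
\]
Therefore
\[
\rho^2(1-w_i)\le\sum_jw_j\|x_j-x_i\|^2=2\ip{x_i}{x_i-\bar x}\le2\ip{x_i-x^*}{x_i-\bar x}\le4\rho e' .
\]
So $\|w-b^*\|_1=2(1-w_i)=O_a(e/\rho)$.
\end{proof}

\begin{proposition}\label{prop:flat}
Assume \eqref{eq:regime} and $\snr\to\infty$. Let $\Sigma=\Sigma_0$ and $n\ge(2+\eta/2)k\Lambda/\log\snr$, and let $\lambda/(\sigma\sqrt d)$ be bounded away from $0$ and $\infty$. With high probability, every Lasso solution satisfies
\[
\|\Phi(\hb-\beta)\|^2=O(n\sigma^2),\qquad \#\{j:|\hb_j-\beta_j|\ge M/4\}=o(k).
\]
The same is true if $n$ is multiplied by a bounded factor that preserves the stated lower bound, or if the noise level is multiplied by a factor, possibly depending on $\beta$, that is bounded away from $0$ and $\infty$.
\end{proposition}

\begin{proof}
Take $\Phi$ block diagonal, with blocks $F$. Call a block \emph{simple} if it contains no signal, or exactly one signal whose index in the block is not $0$. The expected number of signals in the other blocks is $k\cdot O(1/d+\epsilon d)=o(k)$. So with high probability this number is $o(k)$, and $|\cS|=(1+o(1))k$. Fix such a $\beta$.

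Let $\beta^\circ$ be obtained by replacing $\beta$, in each block that is not simple, by a minimal vector with the same image. Then $\Phi\beta^\circ=\Phi\beta$. We build a certificate for $\beta^\circ$, with $\alpha=2a\sqrt d$, one block at a time. Let $g=(g_0,g')\in\R^d$ be the Gaussian vector of a block.
\begin{itemize}
\item In a block with no signal, take $u=g$ if $|g_0|+a\|g'\|\le\alpha$, and $u=0$ otherwise. The second case has probability at most $3e^{-a^2d/8}$. By Cauchy--Schwarz, the cost $\E\|g-u\|^2$ is $O(de^{-a^2d/16})=o(1)$.
\item In a simple block with its signal at $i$, take $u=\alpha\sign(\beta_i)f_i$. The cost is $d+\alpha^2=(1+4a^2)d$.
\item In any other block, take $\alpha$ times a dual vector. By Lemma~\ref{lem:block}(i), the cost is at most $101d$.
\end{itemize}
There are $\lceil kd\rceil$ blocks, so $\Delta\le(1+4a^2+o(1))kd$. By the choice of $a$ and $d$, Lemma~\ref{lem:gordon} applies to $\beta^\circ$ with a constant $\zeta>0$. This gives the first assertion.

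The restriction $\hb_c$ of a Lasso solution to a block $c$ is minimal, because the loss depends only on $\Phi b$. Put $e_c=\|F(\hb_c-\beta_c)\|$, so that $\sum_ce_c^2=O(n\sigma^2)=O(kM^2/\snr)$. By Lemma~\ref{lem:block}(ii) and \eqref{eq:resolution},
\[
\sum_{c\text{ simple}}\|\hb_c-\beta_c\|^2=O\Big(\frac{kM^2}{\rho^2\snr}\Big)=o(kM^2).
\]
In any other block, $\|\hb_c-\beta_c\|_1\le2\|\beta_c\|_1+5e_c/a$. These blocks number $o(k)$ and contain $o(k)$ signals. By Cauchy--Schwarz, their total $\ell_1$ error is $o(kM)$. The second assertion follows. The argument was conditional on $\beta$, and it used the noise level and $\snr$ only up to constant factors, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
(a) For $\omega=0$, this is immediate from Proposition~\ref{prop:flat}. For fixed $n$ and $p$, the data under $\Sigma_\omega$ can be coupled so that they converge almost surely as $\omega\to0$. The Lasso solutions remain bounded, and their limit points solve the problem with $\omega=0$. If $\omega\to0$ fast enough, then with high probability every solution is within $M/12$, coordinatewise, of a solution for $\omega=0$. Only $o(k)$ coordinates then have an error of $M/3$ or more, and thresholding at $M/2$ classifies all the others correctly.

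(b) Since $\Sigma_0$ is singular, $\lambda_{\min}(\Sigma_\omega)=\omega^2$, and the equicorrelated construction has $s=2\omega^2$. It can be represented as
\[
X=\overline X+\omega H,\qquad \ko=\overline X-\omega H,
\]
where $\overline X$ has rows $\N(0,(1-\omega^2)\Sigma_0/n)$ and $H$ is independent of it, with i.i.d.\ $\N(0,1/n)$ entries. Then $Y=\overline X\beta+\xi'$, where $\xi'=\omega H\beta+\xi$. Given $\beta$, this noise is Gaussian and independent of $\overline X$. When $|\cS|\le2k$, its variance is
\[
\sigma^2+\omega^2\|\beta\|^2/n\in[\sigma^2,(1+2K^2)\sigma^2].
\]
After rescaling the first $n_1$ rows by a bounded factor, Proposition~\ref{prop:flat} applies to $\hat b$. So with high probability $\|\Sigma_0^{1/2}(\hat b-\beta)\|^2=O(n\sigma^2)$, and all but $o(k)$ indices satisfy $|\hat b_j-\beta_j|<M/4$. Condition on $\beta$ and on the first $n_1$ rows, and assume that these properties hold.

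On the remaining rows, the residual is $r=\omega H\beta+\xi+\overline X(\beta-\hat b)$. For a signal $j$, the vector $r-\omega\beta_jH_j$ is independent of $H_j$ and has i.i.d.\ Gaussian entries of variance $v_j=O(\sigma^2)$. Hence
\[
\P\big(\beta_j\ip{H_j}r\le0\mid H_j\big)=\P\big(Z\ge\omega|\beta_j|\,\|H_j\|/\sqrt{v_j}\mid H_j\big).
\]
On these rows, $\|H_j\|^2$ converges to a positive constant. Also $\omega M/\sigma=\sqrt{n/k}\to\infty$. So the probability tends to zero, uniformly in $j$.

It follows that, with high probability, $W_j=1$ for all but $o(k)$ signals, and $W_j=0$ for all but $o(k)$ nulls. Then \eqref{eq:filter} holds at $t=1$, and the filter selects $\{j:W_j=1\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nested} and Corollary~\ref{cor:nested}}
We construct a certificate for the augmented design. It is then also a certificate for the original one. Give each knockoff column a level-$L$ cell of its own, and let it share the other cells and the loading of its original. The space $\R^N$ has one copy of $\R^d$ for each cell. For $u=(u_c)$ and a column with loading $f$ and cells $c_0,\dots,c_L$, we have
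\[
\varkappa\ip\phi u=\ip Uf,\qquad\text{where } U=\sum_{l=0}^L\theta^lu_{c_l}.
\]
Every column has its own level-$L$ cell, so
\begin{equation}\label{eq:mineig}
\|\Phi h\|^2\ge2^{-14L-1}\|h\|^2\qquad\text{for all }h.
\end{equation}

\smallskip\noindent\emph{Step 1: geometry.} Suppose that variables $i$ and $j$ share a cell at level $l<L$ but not at level $l+1$. Then $\|x_i-x_j\|\ge8^{-l-1}(\frac12-\frac27)$. Since $\|x_i\|,\|x_j\|\le1/7$ and $1-\ip{f_i}{f_j}\ge\frac12\|x_i-x_j\|^2$, we get
\begin{equation}\label{eq:gap}
0\le\ip{f_i}{f_j}\le1-2^{-12}\,64^{-l}.
\end{equation}

\smallskip\noindent\emph{Step 2: the certificate.} For a signal $j$, let $l_j\le L$ be the first level at which its cell contains no other signal. Call this cell \emph{private}. At most one of the cells of any column is private. Put $\alpha_0=2^9\sqrt d$ and $t_l=2^{l+1}\sqrt d$. Given $g=(g_c)$, define $u$ in three stages.
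\begin{enumerate}[label=(\arabic*)]
\item For each cell $c$ at level $l$, let $u_c$ be the projection of $g_c$ onto the ball of radius $t_l$.
\item For each signal, reset $u_c=0$ on its level-$L$ cell and on that of its knockoff.
\item For each signal $j$, reset $u_c$ on its private cell so that $U_j=\alpha_0\sign(\beta_j)f_j$.
\end{enumerate}
A cell at level $l$ that is not private has $\theta^l\|u_c\|\le2\sqrt d\,64^{-l}$. In particular, the private cell of $j$ has
\[
\|u_c\|\le\theta^{-l_j}(\alpha_0+3\sqrt d).
\]

We check that $u$ is a certificate with $\alpha=\alpha_0/\varkappa$. The signals satisfy the required equalities. A column with no private cell has $\|U\|\le3\sqrt d\le\alpha_0$. If the knockoff of a signal $j$ lies in the private cell of $j$, then it has $U=U_j$ by stage (2).

Any remaining column is a variable $i\ne j$, or the knockoff of such a variable, lying in the private cell of a signal $j$. Let $l\in[l_j,L)$ be the last level at which it shares a cell with $j$. None of the deeper cells of either column is private, so
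\[
\|U-U_j\|\le4\sqrt d\sum_{l'>l}64^{-l'}\le\tfrac18\sqrt d\,64^{-l}.
\]
By \eqref{eq:gap},
\[
|\ip U{f_i}|\le\alpha_0(1-2^{-12}64^{-l})+\tfrac18\sqrt d\,64^{-l}=\alpha_0 .
\]

\smallskip\noindent\emph{Step 3: its cost.} Gaussian concentration gives $\E(\|g_c\|-t_l)_+^2\le2e^{-4^ld/2}$. There are at most $2BD^l$ cells at level $l$, so stage (1) costs at most
\[
4B\sum_{l\ge0}e^{d(l-4^l/2)}\le B .
\]
The cells reset for the signal $j$ cost $O(d\,2^{14l_j})$. Hence, for every choice of signs,
\[
\Delta\le B+C_1d\sum_{j\in\cS}2^{14l_j},
\]
where $C_1,C_2,\dots$ denote absolute constants.

A cell at level $l$ is a residue class modulo $BD^l$, so $c_l(j)$ contains at most $p/(BD^l)$ variables other than $j$. Therefore $\P(l_j>l\mid j\in\cS)\le D^{-l}$. As $D\ge2^{63}$, we have $\E[2^{56l_j}\mid j\in\cS]\le C_2$.

For a cell $c$ at level $0$, let $N_c=|\cS\cap c|$ and $A_c=\sum_{j\in\cS\cap c}2^{14l_j}$. Note that $\epsilon|c|\le2$. Two applications of Cauchy--Schwarz give
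\[
\E A_c^2\le\sum_{j\in c}\epsilon\,\E\big[N_c2^{28l_j}\mid j\in\cS\big]\le C_3 .
\]
The $B$ variables $A_c$ are independent. By Chebyshev's inequality, with high probability $\Delta\le C_4kd$ for every choice of signs, and $|\cS|\le2k$.

\smallskip\noindent\emph{Step 4: conclusion.} We have $d=O(1+\Lambda/L)$. So if $C$ is large, Lemma~\ref{lem:gordon} applies with $\zeta=1/4$. Part (b) follows from \eqref{eq:error} and \eqref{eq:mineig}.

For part (a), apply \eqref{eq:gordon} with $\sigma=0$ to each of the at most $2^{2k}$ sign vectors $\beta^s$ on $\cS$. The total failure probability is at most $2^{2k}e^{-n/32}\to0$. Now let $\beta'$ be supported in $\cS$, and suppose that $Xh=0$ and $\|\beta'+h\|_1\le\|\beta'\|_1$. Choose $\beta^s$ to agree in sign with $\beta'$ on the support of $\beta'$. The derivative of the $\ell_1$ norm in the direction $h$ is no larger at $\beta^s$ than at $\beta'$. So $\|\beta^s+th\|_1\le\|\beta^s\|_1$ for small $t>0$. Then \eqref{eq:gordon} and \eqref{eq:mineig} force $h=0$.\qed

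\begin{proof}[Proof of Corollary~\ref{cor:nested}]
For (i), take $L=\lceil\Lambda\rceil$. For (ii), take $L=\lceil\frac1{28}\log_2\snr\rceil$. The squared error is then $O(kM^2/\sqrt\snr)=o(kM^2)$. So thresholding at $M/2$ makes $o(k)$ mistakes, and Lemma~\ref{lem:lcd} applies. For (iii), take $L=\lceil\Lambda\rceil$, which is now fixed. The squared error is $O(p)$, uniformly in $M$, so Lemma~\ref{lem:lcd} applies with $\gamma=O(M^{-2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tradeoff}}
As in \cite{Wainwright}, we fix a candidate support and condition on the corresponding columns. We then compare its probability with a reference probability that does not depend on $\beta$.

Let $\Phi=\Sigma^{1/2}$, $\mu=\Phi\beta$ and $y_0^2=\Lambda n\sigma^2(1+K^2\snr)$. Since the coefficients are centered, $\E\|\mu\|^2\le kK^2M^2$. So with high probability
\begin{equation}\label{eq:typical}
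|\cS|\le2k,\qquad\|\mu\|\le y_0,\qquad\|Y\|\le y_0 .
\end{equation}
Fix $\eta>0$. We must show that the event
\begin{equation}\label{eq:bad}
\sqrt T\ge\sqrt V+\sqrt{n/(2\Lambda)}+\eta\sqrt k
\end{equation}
has vanishing probability. Together with \eqref{eq:typical}, it implies $V\le T\le2k$ and $n\le4k\Lambda$. So we assume $n\le4k\Lambda$, and consider only nonempty supports $J$ with $v=|J\setminus\cS|\le2k$. In Steps 1--3 we condition on a $\beta$ that satisfies the first two bounds in \eqref{eq:typical}. All estimates are uniform in $\beta$, $\Sigma$ and $\lambda$.

\smallskip\noindent\emph{Step 1: singular values.} For a support $J$, let
\[
E=\operatorname{span}\{\phi_j:j\in J\},\qquad E'=E+\operatorname{span}(\mu).
\]
Write $G_E$ and $G_{E'}$ for the restrictions of $G$ to these subspaces, which have dimension at most $4k+1$. Put
\[
R_v=\sqrt n+\sqrt{2v\Lambda}+6\sqrt k,\qquad \tau=\exp\big(-\Lambda\sqrt{k/n}\big).
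\]
Note that $\tau\to0$ and $\tau=e^{-o(\Lambda)}$. We claim that with high probability, for all such $J$,
\begin{equation}\label{eq:sv}
\|G_{E'}\|\le R_v,\qquad s_{\min}(G_E)\ge\tau\sqrt n .
\end{equation}
There are at most $2^{2k}\binom pv\le e^{v\Lambda+3k}$ supports with a given $v$. By Gaussian concentration, the first bound fails for a given $J$ with probability at most $e^{-v\Lambda-4k}$.

For the second bound, take a $(\tau\sqrt n/R_v)$-net of the unit sphere of $E$. It has at most $(C\sqrt\Lambda/\tau)^{4k}$ points. If the first bound holds and the second fails, then some point $x$ of the net has $\|Gx\|\le2\tau\sqrt n$. For each $x$, this has probability at most $(4\tau)^n$. Since $n\log(1/\tau)=k\Lambda\sqrt{n/k}$ and $n/k\to\infty$, a union bound proves the claim.

Let $\mathcal A$ be the event that \eqref{eq:sv} holds for all $J$ and that $\|Y\|\le y_0$. It does not depend on $\lambda$.

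\smallskip\noindent\emph{Step 2: a reference probability.} For $z>0$ and $x\in\R^p$, the function
\[
b\mapsto\tfrac12\|x-\Phi b\|^2+\lambda\sqrt{n/z}\,\|b\|_1
\]
has a unique minimizer. Let $\mathcal R_{J,s}(z)$ be the set of $x$ for which this minimizer has support $J$ and signs $s$. For fixed $z$, these sets are disjoint. So the numbers
\[
Q(J,s)=y_0^{-2}\int_0^{y_0^2}\P\big(g\in\mathcal R_{J,s}(z)\big)\,dz,\qquad g\sim\N(0,I_p),
\]
sum to at most one. They do not depend on $\beta$.

Suppose that a Lasso solution has support $J$ and signs $s$. Let $r$ be its residual, and put $m=\Phi\hb$. With $\gamma=\tau\sqrt k/y_0$, define
\[
x=G^\top r/\|r\|+\gamma m .
\]
The optimality condition for $\hb$ is $\Phi^\top G^\top r\in\lambda\sqrt n\,\partial\|\hb\|_1$. It says exactly that $\gamma\hb$ is the minimizer above for $z=\|r\|^2$. Thus $x\in\mathcal R_{J,s}(\|r\|^2)$.

The optimality condition also gives $\|Y\|^2=\|r\|^2+\|X\hb\|^2+2\lambda\|\hb\|_1$. So on $\mathcal A$ we have $\|r\|\le y_0$ and $\|m\|\le y_0/\tau$. The projection $x'$ of $x$ onto $E'$ then satisfies $\|x'\|\le R_v+\sqrt k$.

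\smallskip\noindent\emph{Step 3: a density bound.} Fix $(J,s)$, and split $\mu=\mu_E+\mu_\perp$ along $E$ and its orthogonal complement. Then $Y=G_E\mu_E/\sqrt n+\xi'$, where $\xi'=G\mu_\perp/\sqrt n+\xi$. The vector $\xi'$ is independent of $G_E$, and has law $\N(0,\sigma_J^2I)$ with $\sigma_J^2=\sigma^2+\|\mu_\perp\|^2/n$.

Let $P$ be the projection onto the range of $G_E$. Let $w\in E$ be the vector with $\ip{\phi_j}w=s_j$ for $j\in J$. The optimality conditions on $J$ give
\begin{align*}
r&=(I-P)\xi'+\lambda\sqrt n\,G_E(G_E^\top G_E)^{-1}w,\\
m&=\mu_E+\sqrt n\,(G_E^\top G_E)^{-1}G_E^\top\xi'-\lambda n\,(G_E^\top G_E)^{-1}w .
\end{align*}
Use these formulas to define $r$, $m$ and $x$ for all data. Condition on $G_E$ with $\|G_E\|\le R_v$, and reveal the remaining randomness in four stages.
\begin{enumerate}[label=(\arabic*)]
\item The vector $r$ is determined by $(I-P)\xi'$. Its squared norm is a constant plus $\sigma_J^2\chi^2_{n-|J|}$, so it has density at most $\sigma^{-2}$.
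\item Given also $(I-P)\xi'$, the vector $m$ is Gaussian on $E$, with covariance $n\sigma_J^2(G_E^\top G_E)^{-1}$. So the component of $x$ in $E$ has density at most $(R_v/(\gamma\sigma\sqrt n))^{|J|}$.
\item Suppose that $\mu_\perp\ne0$. Given also $\xi'$, the vector $G\mu_\perp/\|\mu_\perp\|$ is Gaussian with covariance $(\sigma/\sigma_J)^2I$. So the component of $x$ along $\mu_\perp$ has density at most $\sigma_J/\sigma$.
\item Given all of these, $x-x'$ is standard Gaussian on the orthogonal complement of $E'$.
\end{enumerate}
By \eqref{eq:regime} and $n\le4k\Lambda$,
\[
\frac{R_v}{\gamma\sigma\sqrt n}=\frac{R_v}{\sqrt n}\cdot\frac{y_0}{\tau\sigma\sqrt k}=e^{o(\Lambda)} .
\]
Also $y_0/\sigma$ and $\sigma_J/\sigma$ are $e^{o(k\Lambda)}$. Hence $(\|r\|^2,x')$ has joint density at most $y_0^{-2}e^{o(k\Lambda)}$.

On the ball $\|x'\|\le R_v+\sqrt k$, the standard Gaussian density of $E'$ is at least $e^{-(R_v+\sqrt k)^2/2-O(k)}$. Combining this with Step 2, we obtain
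\begin{equation}\label{eq:key}
\P\big(\mathcal A,\ \hb\text{ has support $J$ and signs }s\mid\beta\big)\le Q(J,s)\exp\Big\{\tfrac12\big(\sqrt n+\sqrt{2v\Lambda}\big)^2+o(k\Lambda)\Big\}.
\end{equation}

\smallskip\noindent\emph{Step 4: averaging over the signals.} For fixed $J$ with $|J|\le4k$, we have $\P(|J\cap\cS|=t)\le2^{4k}e^{-t\Lambda}$. Average \eqref{eq:key} over $\beta$, and sum over the pairs $(J,s)$ with $|J|=t+v$. On the intersection of $\mathcal A$ with \eqref{eq:typical}, the event $\{T=t,V=v\}$ then has probability at most
\[
\exp\Big\{\Lambda\Big[\big(\sqrt{n/(2\Lambda)}+\sqrt v\big)^2-t\Big]+o(k\Lambda)\Big\}.
\]
If $(t,v)$ satisfies \eqref{eq:bad}, this is at most $e^{-\eta^2k\Lambda+o(k\Lambda)}$. We may sum over the $O(k^2)$ pairs $(t,v)$, and over $e^{o(k\Lambda)}$ values of $\lambda$.\qed

\subsection{Proofs of Theorem~\ref{thm:iid} and Proposition~\ref{prop:converse}}\label{app:rest}
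\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Put $\omega^2=s/2$ and $c=\sqrt{1-\omega^2}$. In the augmented design, each variable has a copy of $\R^2$ to itself, in which the variable and its knockoff are represented by $(c,\omega)$ and $(c,-\omega)$. Let $\alpha>0$ be the minimizer in \eqref{eq:DT}. From the Gaussian pair $(g,g')$ of a variable, define its part $(u,u')$ of the certificate as follows.
\begin{itemize}
\item For a null, clip $g'$ to $[-\alpha/\omega,\alpha/\omega]$ to get $u'$. Then clip $g$ to the interval $c|u|\le\alpha-\omega|u'|$.
\item For a positive signal, clip $g'$ to $[0,\alpha/\omega]$, and put $u=(\alpha-\omega u')/c$. Then $cu+\omega u'=\alpha$ and $|cu-\omega u'|\le\alpha$. Negative signals are treated symmetrically.
\end{itemize}
By dominated convergence, as $\omega\to0$ the cost tends to $\E(|Z|-\alpha)_+^2$ for a null, and to $1+\alpha^2+\frac12$ for a signal. So for small $s$, the ratio $\Delta/p$ converges in probability to a constant below $\delta$.

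The augmented covariance has smallest eigenvalue $s$. Hence \eqref{eq:error} gives a squared error $O(p)$, uniformly in $M$ and in $\lambda\in[\lambda_1,\lambda_2]$. Lemma~\ref{lem:lcd} proves the first claim.

For the second claim, let $\alpha$ be the minimizer in \eqref{eq:DT} at sparsity $x$, and put $m_j=\E(Z-\alpha)_+^j$. The first-order condition is $x=2m_1/(\alpha+2m_1)$. By the envelope theorem,
\[
-x\frac d{dx}\frac{\cM(x)}x=\frac{2m_2}x=\frac{m_2}{m_1}(\alpha+2m_1).
\]
Here $\alpha+2m_1=\E|Z-\alpha|\ge\max\{\alpha,\sqrt{2/\pi}\}$.

Gaussian integration by parts gives $m_{j+1}=jm_{j-1}-\alpha m_j$. With $\varrho=m_3/m_2$, this yields $m_2/m_1=2/(\alpha+\varrho)$. Together with $m_3^2\le m_2m_4$, it also yields $\varrho^2\le3-\alpha\varrho$. Therefore
\[
-x\frac d{dx}\frac{\cM(x)}x\ge\frac{4\max\{\alpha,\sqrt{2/\pi}\}}{\alpha+\sqrt{\alpha^2+12}}>0.73,
\]
since the middle expression is smallest at $\alpha=\sqrt{2/\pi}$. Integrating from $\epsilon/2$ to $\epsilon$ gives
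\[
2\cM(\epsilon/2)-\cM(\epsilon)>0.73\,\epsilon\log2>\epsilon/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
The coefficients are independent, so $\E\operatorname{tr}\operatorname{Cov}(X\beta\mid X)\le kK^2M^2$. The Gaussian capacity bound and Jensen's inequality give
\[
I(\beta;X,Y)\le\frac n2\log(1+K^2\snr).
\]
Let $\cS'=\widehat\cS$ if $|\widehat\cS|\le k\sqrt\Lambda$, and let $\cS'=\varnothing$ otherwise. If $\cS'$ were independent of $\cS$, we would have
\[
\E e^{\Lambda|\cS'\cap\cS|}\le\E(1+\epsilon e^\Lambda)^{|\cS'|}\le2^{k\sqrt\Lambda}.
\]
The Donsker--Varadhan inequality and data processing therefore give
\[
\Lambda\,\E|\cS'\cap\cS|\le\frac n2\log(1+K^2\snr)+k\sqrt\Lambda .
\]
If $|\widehat\cS|>k\sqrt\Lambda$ and $|\cS|\le2k$, then $\fdp\ge1-2/\sqrt\Lambda$. So $\P(\cS'\ne\widehat\cS)\le\fdr+o(1)$. Since $|\cS|/k\to1$ in $L^1$, we conclude that $\E|\cS'\cap\cS|\ge k(\E[\tpp]-\fdr-o(1))$.
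\end{proof}

\end{document}
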